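\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lgg}{\log_2}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\Ent}{\mathrm H}
\newcommand{\LF}{\bar\ell_{\mathrm F}}
\newcommand{\LH}{\bar\ell_{\mathrm H}}
\newcommand{\Rmax}{R_{\max}}

\title{The Exact Worst-Case Loss of Binary Fano Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fano's algorithm constructs a binary prefix code from the top down, by
cutting the sorted probabilities into two parts of nearly equal mass. It
has been known since Huffman's work of 1952 that the result need not be
optimal. We determine how far from optimal it can be. Over all sources,
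the supremum of the expected length of the Fano code minus that of the
Huffman code is exactly $(7-2\sqrt2)/8\approx0.5214$ bits, and it is not
attained. Over the sources whose largest probability is at most $t$, the
supremum is $(3-2\sqrt2)/4+\Theta(t\log\frac1t)$ as $t\to0$. We also give
an asymptotic formula for the length of the Fano code, and use it to
disprove a recent conjecture that the largest redundancy is continuous in
the largest probability. The proofs compare both codes with a common
potential, obtained from the entropy by replacing the logarithm with the
concave envelope of the average depth of a balanced tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Fano coding and its loss}

\IEEEPARstart{T}{he} binary Fano code \cite{Shannon48,Fano49}, often
called the Shannon--Fano code, is defined by a greedy rule. List the
symbols from the most to the least probable, cut the list where the two
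parts are closest in probability, spend one bit on naming the part, and
continue inside each part. Huffman \cite{Huffman52} found the algorithm
that minimizes the expected length, and Fano's rule has since served as
the standard example of a natural construction that is not optimal.

For a source $\bp=(p_1,\dots,p_n)$ with $p_1\ge\dots\ge p_n>0$, let
$\LF(\bp)$ and $\LH(\bp)$ be the expected lengths of the Fano code and of
the Huffman code. This paper is about the \emph{loss}
\begin{equation}\label{eq:loss}
  \Gamma(\bp)\ :=\ \LF(\bp)-\LH(\bp).
\end{equation}
Earlier work compares each code with the entropy $\Ent(\bp)$. For Huffman
codes, Gallager \cite{Gallager78} proved $\LH-\Ent\le p_1+\sigma$, where
\[
  \sigma\ :=\ 1-\lgg e+\lgg\lgg e\ \approx\ 0.0861,
\]
and Manstetten \cite{Manstetten92} found the best bound in terms of
$p_1$. Rissanen \cite{Rissanen73} and Horibe \cite{Horibe77} gave entropy
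bounds for trees built by balanced cuts. For the redundancy
$R:=\LF-\Ent$ of the Fano code, Kraj\v{c}i, Liu, Mike\v{s}, and Moser
\cite{Krajci15} obtained $R\le1-p_n$, and Cicalese and Rossi
\cite{CicaleseRossi} treated larger code alphabets. Szewczyk
\cite{Szewczyk26} recently proved $R<p_1+0.1302$ for all sources and
$R<0.5651$ for $p_1<\frac12$. For binary search trees, Allen
\cite{Allen82} showed that some common near-optimal constructions are not
within any additive constant of the optimum.

Since $\Gamma\le R$, a bound on the redundancy also bounds the loss. A
symbol of probability at least $\frac12$ gets length one in both codes,
so induction and \cite{Szewczyk26} give $\Gamma<0.5651$ for all sources.
To our knowledge this was the best available bound, and the largest
possible loss had not been determined.

\subsection{Main result}

Put
\begin{equation}\label{eq:gd}
\begin{aligned}
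  \delta\ &:=\ \frac{3-2\sqrt2}4\ \approx\ 0.042893,\\
  \gamma\ &:=\ \frac{1+\delta}2\ =\ \frac{7-2\sqrt2}8\ \approx\ 0.521447 .
\end{aligned}
\end{equation}
We prove the following.
\begin{itemize}
\item Every source has $\Gamma(\bp)<\gamma$, and no smaller constant has
  this property (Theorem~\ref{thm:main}).
\item Every source has $\Gamma(\bp)<\delta+p_1\lgg(2/p_1)$. Both the
  constant $\delta$ and the order of the second term are best possible
  (Theorem~\ref{thm:small}).
\item As $p_1\to0$, $\LF(\bp)=\sum_ip_iF(1/p_i)+o(1)$ uniformly, for an
  explicit function $F$ (Theorem~\ref{thm:formula}). This shows that the
  continuity conjecture of \cite{Szewczyk26} is false, and it gives the
  limiting redundancy of Fano block codes (Corollary~\ref{cor:red}).
\end{itemize}

\subsection{Motivation}

The redundancy counts two different costs together. One comes from the
integrality of codeword lengths, and every prefix code pays it. The other
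comes from the greedy rule. The loss is the second cost alone.

Two effects make up the constant $\gamma$. If $p_1$ is slightly below
$\frac12$ and all other symbols are tiny, the first cut puts at least one
tiny symbol next to symbol $1$. Symbol $1$ then gets two bits instead of
one, which costs half a bit. Among the remaining tiny symbols, Fano's
rule gives equal code space to equal masses, while an optimal code may
move code space from one group of symbols to another. This costs up to
$\delta$ per unit of mass, on a mass of $\frac12$. The work is to show
that no source does worse. Bounds on $R$ cannot show this, because $R$
exceeds $\gamma$ for some sources with $p_1<\frac12$
(Corollary~\ref{cor:red}).

\subsection{Organization}

Section~\ref{sec:model} introduces the potential and quotes the
redundancy bounds that we use. Section~\ref{sec:struct} studies a single
split. Section~\ref{sec:main} states the theorems.
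Sections~\ref{sec:narrow} and~\ref{sec:wide} bound the Fano code by the
potential, and Section~\ref{sec:upper} deduces $\Gamma<\gamma$.
Section~\ref{sec:formula} proves the asymptotic formula.
Section~\ref{sec:disc} constructs the matching sources and ends with open
questions. The numerical inequalities (N1) to (N13) are in the appendix.

\section{Model}\label{sec:model}

A \emph{source} is a probability vector with $n\ge2$ entries
$p_1\ge\dots\ge p_n>0$. A \emph{block} is a nonempty interval
$B=\{i,\dots,j\}$ of indices. For a block we write
\begin{equation}\label{eq:notation}
\begin{gathered}
  m:=|B|,\quad M:=\sum_{l\in B}p_l,\quad P:=p_i,\quad Q:=p_j,\\
  \Delta:=P-Q,\qquad \mu:=\frac Mm,\qquad \nu:=\frac MP-1 .
\end{gathered}
\end{equation}
We call $M$ the \emph{mass} of $B$.

\begin{definition}[Binary Fano code]
The root of the code tree is $\{1,\dots,n\}$, and its leaves are the
blocks with one symbol. A block $\{i,\dots,j\}$ with $i<j$ has the
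children $B_L=\{i,\dots,k\}$ and $B_R=\{k+1,\dots,j\}$. The \emph{cut}
$k$ is the least index in $\{i,\dots,j-1\}$ that minimizes $|u|$, where
\[
  u\ :=\ M_L-M_R .
\]
\end{definition}

Here and below, the subscripts $L$ and $R$ mark quantities of the two
children. The depth of the leaf $\{i\}$ is $\ell_i$.

\subsection{Cost and potential}

Let $C(B)$ be the sum over $i\in B$ of $p_i$ times the depth of $i$ in
the Fano tree of the block $B$. Let $C^*(B)$ be the least value of the
same sum over all binary trees. Both vanish if $m=1$, and at the root
they equal $\LF$ and $\LH$. For a function $f$ on $(0,\infty)$ with
\begin{equation}\label{eq:doubling}
  f(2x)\ =\ f(x)+1,
\end{equation}
put
\[
  \Phi_f(B):=\sum_{i\in B}p_i\,f\Bigl(\frac M{p_i}\Bigr),\qquad
  Y_f(B):=C(B)-\Phi_f(B).
\]
All these quantities are homogeneous of degree one in the probabilities,
so a block may be rescaled freely. For $f=\lgg$, the \emph{potential}
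$\Phi_f(B)$ is $M$ times the entropy of the normalized block. So
$R_B:=Y_{\lgg}(B)$ is $M$ times its redundancy.

\subsection{Example}

For $\bp=(0.40,0.15,0.15,0.15,0.15)$ the root is cut after the second
symbol. The Fano lengths are $(2,2,2,3,3)$, and the Huffman lengths are
$(1,3,3,3,3)$. Hence $\LF=2.3$, $\LH=2.2$ and $\Gamma=0.1$.

\subsection{Recursion}

The case $f=\lgg$ of the next lemma is the recursion of
\cite{Szewczyk26}. In that case $T_f(B)=M(1-h(M_L/M))$, where $h$ is the
binary entropy function.

\begin{lemma}[Recursion]\label{lem:rec}
If $m\ge2$, then $Y_f(B)=T_f(B)+Y_f(B_L)+Y_f(B_R)$, where
\begin{equation}\label{eq:T}
\begin{aligned}
  T_f(B):={}&\sum_{i\in B_L}p_i\Bigl[f\Bigl(\frac{M+u}{p_i}\Bigr)-f\Bigl(\frac M{p_i}\Bigr)\Bigr]\\
  &+\sum_{i\in B_R}p_i\Bigl[f\Bigl(\frac{M-u}{p_i}\Bigr)-f\Bigl(\frac M{p_i}\Bigr)\Bigr].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
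We have $C(B)=M+C(B_L)+C(B_R)$. Since $M+u=2M_L$ and $M-u=2M_R$,
\eqref{eq:doubling} gives $T_f(B)=M+\Phi_f(B_L)+\Phi_f(B_R)-\Phi_f(B)$.
\end{proof}

\subsection{The functions $F$ and $G$}

Define
\begin{equation}\label{eq:F}
  F(x):=j+1-\frac{2^j}x\qquad(2^{j-1}\le x\le2^j,\ j\in\mathbb Z).
\end{equation}
This function is continuous and satisfies \eqref{eq:doubling}. Away from
the powers of two, $0<xF'(x)\le2$. On $[1,2]$ the difference
$F(x)-\lgg x$ vanishes at both ends and is largest at $x=2\ln2$, so
\begin{equation}\label{eq:Flog}
  0\ \le\ F(x)-\lgg x\ \le\ \sigma ,
\end{equation}
and both bounds are attained. For a positive integer $m$, $F(m)$ is the
average leaf depth of a balanced tree with $m$ leaves. So $C(B)=MF(m)$
if the symbols of $B$ are equally likely (see \eqref{eq:twodepth}).

Next put
\[
  \alpha:=\frac{1+\sqrt2}2,\qquad \beta:=\sqrt2\,\alpha=\alpha+\frac12 ,
\]
and note that $\delta=\alpha^2-\sqrt2$. Define
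\begin{equation}\label{eq:G}
  G(x):=\begin{cases}
    \alpha^2x-\sqrt2 & \text{if }1/\alpha\le x\le\sqrt2/\alpha,\\
    2-2/x & \text{if }\sqrt2/\alpha\le x\le2/\alpha ,
  \end{cases}
\end{equation}
and extend $G$ to $(0,\infty)$ by \eqref{eq:doubling}. The line
$\alpha^2x-\sqrt2$ is tangent to $F$ at $1/\alpha$ and at
$\sqrt2/\alpha$, where $F$ has the values $1-\alpha$ and $2-\beta$ and the
slope $\alpha^2$. These two points have average $1$. So $G$ is obtained
from $F$ by bridging each corner with a common tangent.

\begin{lemma}\label{lem:G}
Let $\omega(x):=xG'(x)$.
\begin{enumerate}
\item[\textup{(i)}] $G$ is continuously differentiable and concave, and
$G(x)\le\alpha^2x-\sqrt2$ for all $x>0$.
\item[\textup{(ii)}] $\alpha\le\omega\le\beta$. If $x\le x'$, then
$x/x'\le\omega(x')/\omega(x)\le x'/x$.
\item[\textup{(iii)}] $G(x)\ge j+1-2^j/x$ for all $x>0$ and $j\in\mathbb Z$.
\item[\textup{(iv)}] $G(x)\ge\lgg x+0.0428$ for all $x>0$.
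\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each piece is concave, and by the tangency the values and slopes
agree where pieces meet. A concave function lies below its tangents.

(ii) We have $\omega(2x)=\omega(x)$. On the first piece of \eqref{eq:G},
$\omega=\alpha^2x$ rises from $\alpha$ to $\beta$. On the second,
$\omega=2/x$ falls from $\beta$ to $\alpha$. Hence $\omega(x)/x$ is
nonincreasing and $x\omega(x)$ is nondecreasing on $(0,\infty)$.

(iii) The derivative of $G(x)+2/x$ has the sign of $x\omega(x)-2$, which
is nondecreasing and vanishes on the second piece. So $G(x)+2/x\ge2$.
This is the case $j=1$, and \eqref{eq:doubling} gives the others.

(iv) The function $G(x)-\lgg x$ is invariant under doubling, and its
derivative has the sign of $\omega(x)-\lgg e$. So it is least at
$x=(\lgg e)/\alpha^2$, on the first piece. Its value there is (N1).
\end{proof}

From now on $\Phi$, $Y$ and $T$ without a subscript refer to $f=G$.

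\subsection{A lower bound for optimal codes}

The next lemma is a Lagrangian relaxation of Kraft's inequality.

\begin{lemma}\label{lem:opt}
For every block $B$ and every $t>0$,
\begin{equation}\label{eq:opt}
  C^*(B)\ \ge\ \sum_{i\in B}p_i\,G\Bigl(\frac t{p_i}\Bigr)+\sqrt2\,M-\alpha^2t .
\end{equation}
In particular $\Gamma(\bp)\le\delta+Y(\{1,\dots,n\})$.
\end{lemma}

\begin{proof}
Let $\ell_i^*$ be the depths in an optimal tree for $B$. By
\eqref{eq:doubling} and Lemma~\ref{lem:G}(i),
\[
  G\Bigl(\frac t{p_i}\Bigr)-\ell_i^*
  =G\Bigl(\frac{t\,2^{-\ell_i^*}}{p_i}\Bigr)
  \le\frac{\alpha^2t\,2^{-\ell_i^*}}{p_i}-\sqrt2 .
\]
Multiply by $p_i$, sum, and use $\sum_i2^{-\ell_i^*}\le1$. For the last
claim take the root and $t=1$.
\end{proof}

\subsection{Known bounds on the redundancy}

\begin{lemma}\label{lem:known}
Let $c_0:=4-\frac53\lgg5$ and $\lambda:=8+3\lgg3-5\lgg5$.
\begin{enumerate}
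\item[\textup{(i)}] \textup{\cite[Theorem~6]{Krajci15}} Every source has
$R\le1-p_n$.
\item[\textup{(ii)}] \textup{\cite[Theorem~4, Corollary~3]{Szewczyk26}}
Every source has $R<p_1+c_0$. If $n\ge3$, then $R\le p_1+c_0-\lambda p_n$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:G}(iv) gives $Y(B)\le R_B-0.0428M$. So part (ii) and (N2)
imply
\begin{subequations}
\begin{alignat}{2}
  Y(B)&\le P+0.0874M &\quad&(m\ge2),\label{eq:crudeA}\\
  Y(B)&\le P+0.0874M-1.145\,Q &&(m\ge3).\label{eq:crudeB}
\end{alignat}
\end{subequations}

\section{Properties of Fano Splits}\label{sec:struct}

Part (i) of the next lemma is the imbalance bound of \cite{Szewczyk26},
in the two-sided form that its proof gives.

\begin{lemma}\label{lem:split}
Let $B$ be cut after position $k$. Then:
\begin{enumerate}
\item[\textup{(i)}] $-p_{k+1}\le u\le p_k$;
\item[\textup{(ii)}] $m_L\le m_R$, unless $\Delta=0$ and $m_L=m_R+1$;
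\item[\textup{(iii)}] a child with at least two symbols has mass at most
$\frac23M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u>p_k$, then $B_L$ has at least two symbols, and moving the cut
to the left gives $|u-2p_k|<u$. This contradicts the choice of the cut.
The case $u<-p_{k+1}$ is symmetric.

(ii) By (i), $(m_L-1)p_k\le M_L-p_k\le M_R\le m_Rp_k$. If $m_L>m_R$,
equality holds throughout. Then $m_L=m_R+1$ and all symbols of $B$ equal
$p_k$.

(iii) If $m_L\ge2$, then $M_L-M_R\le p_k\le M_L/2$. Also
$M_R-M_L\le p_{k+1}\le M_L$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $d_i$ be the depth of symbol $i$ in the Fano tree of $B$. Then
$\mu\le\sum_{i\in B}p_i2^{-d_i}\le P$.
\end{lemma}

\begin{proof}
The upper bound holds because $\sum_i2^{-d_i}=1$. The lower bound is
trivial for $m=1$. For $m\ge2$, induction shows that the sum is at least
\[
  \frac{\mu_L+\mu_R}2\ =\ \mu+\frac{(m_R-m_L)(\mu_L-\mu_R)}{2m}.
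\]
The last term is nonnegative by the ordering and
Lemma~\ref{lem:split}(ii).
\end{proof}

\begin{lemma}[The term of a node]\label{lem:T}
If $m\ge2$, then
\begin{subequations}
\begin{align}
  T(B)\ &\le\ \frac\beta2\Bigl(\Delta+\frac{P(P+Q)}M\Bigr),\label{eq:Ta}\\
  T(B)\ &\le\ \frac{|u|}4+1.04\,\frac{u^2}M .\label{eq:Tb}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $x:=|u|/M<1$. The heavier child has mass $M(1+x)/2$, and in
\eqref{eq:T} its arguments $M/p_i$ are multiplied by $1+x$. The same
holds for the lighter child with $1-x$.

Let $w\le\beta$ be the largest of the numbers $\omega(M/p_i)$, $i\in B$.
By Lemma~\ref{lem:G}(ii) all of them are at least $wQ/P$. Concavity gives
$G((1\pm x)z)-G(z)\le\pm x\,\omega(z)$. So
\begin{align*}
  T(B)&\le\frac{Mxw}2\Bigl[(1+x)-\frac QP(1-x)\Bigr]\\
  &=\frac{w|u|}{2P}\Bigl[\Delta+\frac{|u|(P+Q)}M\Bigr],
\end{align*}
and $|u|\le P$ gives \eqref{eq:Ta}.

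The bounds $\alpha\le\omega\le\beta$ give $G((1+x)z)-G(z)\le\beta\ln(1+x)$
and $G((1-x)z)-G(z)\le\alpha\ln(1-x)\le-\alpha x$. Since
$(1+x)\ln(1+x)\le x+x^2/2$,
\begin{align*}
  T(B)&\le\frac M2\Bigl[\beta\Bigl(x+\frac{x^2}2\Bigr)-\alpha x(1-x)\Bigr]\\
  &=\frac{|u|}4+\Bigl(\frac\beta4+\frac\alpha2\Bigr)\frac{u^2}M .
\end{align*}
Now \eqref{eq:Tb} follows from (N3).
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Every source satisfies
\[
  \LF(\bp)-\LH(\bp)\ <\ \frac{7-2\sqrt2}8 ,
\]
and the right side is the supremum of the left side over all sources.
\end{theorem}

\begin{theorem}\label{thm:small}
Every source satisfies
\begin{equation}\label{eq:small}
  \LF(\bp)-\LH(\bp)\ <\ \frac{3-2\sqrt2}4+p_1\lgg\frac2{p_1}.
\end{equation}
Conversely, there is a constant $c>0$ such that for all sufficiently
small $t>0$ some source with $p_1\le t$ has
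$\Gamma(\bp)\ge\delta+c\,t\lgg(1/t)$.
\end{theorem}

\begin{theorem}\label{thm:formula}
With an absolute implied constant, every source satisfies
\[
  \LF(\bp)\ =\ \sum_{i=1}^np_i\,F\Bigl(\frac1{p_i}\Bigr)
  +O\Bigl(\sqrt{p_1}\,\lgg\frac2{p_1}\Bigr).
\]
\end{theorem}

Let $\Rmax(t)$ be the supremum of $R(\bp)$ over the sources with $p_1=t$.
Szewczyk \cite{Szewczyk26} proved $\Rmax(\frac12)=\frac12$, conjectured
that $\Rmax$ is continuous, and asked for its behavior as $t\to0$.

\begin{corollary}\label{cor:red}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $\Rmax(t)\to\sigma$ as $t\to0$.
\item[\textup{(b)}] $\Rmax(t)\to\frac{1+\sigma}2\approx0.5430$ as
$t\uparrow\frac12$. So $\Rmax$ is discontinuous at $\frac12$.
\item[\textup{(c)}] Suppose that $\lgg(p_i/p_j)$ is irrational for some
$i,j$. Then the redundancy of the Fano code for $N$ independent letters
of $\bp$ tends to $\frac32-\lgg e$ as $N\to\infty$.
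\end{enumerate}
\end{corollary}

The function $F-\lgg$ and the constant $\frac32-\lgg e$ also occur in the
work of Stubley \cite{Stubley94} and Szpankowski \cite{Szpankowski00} on
Huffman block codes. We do not use their results.

\subsection{Outline of the proofs}

By Lemma~\ref{lem:opt}, the Huffman code is at most $\delta$ below the
potential. The main step is to show that the Fano code is not much above
it:
\begin{equation}\label{eq:key}
  Y(B)\ \le\ P\Bigl(\lgg\frac MP+0.96\Bigr)\qquad\text{if }P\le\tfrac34M .
\end{equation}
We derive this by induction from a bound proportional to $\Delta=P-Q$.
Such a bound passes from the children to the parent because
$\Delta_L+\Delta_R\le\Delta$. The device of carrying the smallest
probability through the induction is taken from
\cite{Krajci15,Szewczyk26}. A block is \emph{narrow} if $P\le\sqrt2\,Q$,
and \emph{wide} otherwise. We use \eqref{eq:Ta} for narrow blocks and
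\eqref{eq:Tb} for wide blocks.

In the critical case of Theorem~\ref{thm:main}, the first cut puts a
small symbol of probability $r$ next to symbol $1$. That symbol receives
a very short codeword, which saves about $r\lgg(1/r)$ bits. The symbols
of the right child are at most $r$, so by \eqref{eq:key} this saving pays
for the term $Y$ of the right child. For this reason we need explicit
constants in \eqref{eq:key}.

\section{Narrow Blocks}\label{sec:narrow}

The children of a narrow block are narrow. We measure the distance of a
narrow block from uniformity by
\begin{equation}\label{eq:zeta}
  \zeta\ :=\ (M-P)\Bigl(\frac1Q-\frac1P\Bigr)\ =\ \nu\,\frac\Delta Q .
\end{equation}
A block is \emph{flat} if it is narrow and $\zeta<\frac{15}8$. A single
symbol is flat.

\begin{lemma}\label{lem:zeta}
Let $B$ be narrow with $m\ge2$. Then $\zeta_L,\zeta_R\le\zeta/2$. If $B$
is flat, then $|m_L-m_R|\le1$.
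\end{lemma}

\begin{proof}
Lemma~\ref{lem:split}(i) gives $M_L-P\le(M-P)/2$, so
$\zeta_L\le\zeta/2$. With $r:=p_{k+1}$ it also gives
$M_R-r\le(M-r)/2$. So $2\zeta_R\le(M-r)(1/Q-1/r)$. The right side has
derivative $M/r^2-1/Q$ in $r$. This is nonnegative for $r\le P$, since
$P^2\le2Q^2\le MQ$. Hence $2\zeta_R\le\zeta$.

Suppose $|m_L-m_R|\ge2$. Then $m_R\ge m_L+2$ by
Lemma~\ref{lem:split}(ii), and
\[
  m_LP\ \ge\ M_L\ \ge\ M_R-p_{k+1}\ \ge\ (m_L+1)Q .
\]
Put $d:=\Delta/Q\le\sqrt2-1$. It follows that $m_Ld\ge1$ and
$M\ge(2m_L+3)Q\ge(2/d+3)Q$. Therefore
\[
  \zeta\ \ge\ d\Bigl(\frac{2/d+3}{1+d}-1\Bigr)\ =\ 2-\frac{d^2}{1+d}\ >\ \frac{15}8
\]
by (N4), and $B$ is not flat.
\end{proof}

\begin{lemma}[Flat blocks]\label{lem:flat}
If $B$ is flat, then $Y(B)\le0.6\,\zeta\Delta$.
\end{lemma}

\begin{proof}
For $m=1$ we have $Y(B)=-\delta M<0$. Let $m\ge2$ and
$j:=\lceil\lgg m\rceil$, so that $2^j\le2(m-1)$. By
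Lemma~\ref{lem:zeta} every block below $B$ is flat, and every split
halves the number of symbols as evenly as possible. So each depth $d_i$
below $B$ is $j-1$ or $j$. For these two values $d_i=j+1-2^{j-d_i}$.
Hence
\begin{equation}\label{eq:twodepth}
  C(B)\ =\ (j+1)M-2^j\sum_{i\in B}p_i2^{-d_i}.
\end{equation}
Lemmas~\ref{lem:corr} and~\ref{lem:G}(iii) now give
\[
  Y(B)\ \le\ 2^j\Bigl(\frac1M\sum_{i\in B}p_i^2-\mu\Bigr).
\]
Summing $(P-p_i)(p_i-Q)\ge0$ shows that the bracket is at most
\[
  P+Q-\frac{PQ}\mu-\mu\ \le\ \bigl(\sqrt P-\sqrt Q\bigr)^2\ \le\ 0.3\,\frac{\Delta^2}P .
\]
The last step uses $\sqrt P+\sqrt Q\ge(1+2^{-1/4})\sqrt P$ and (N5).
Finally $2^j\le2(m-1)\le2(M-P)/Q$.
\end{proof}

Define
\[
  y(z):=\begin{cases}
    0.6\,z & \text{if }0\le z<\frac{15}8,\\
    \frac78\lgg z+2.9-2.1/z & \text{if }z\ge\frac{15}8 .
  \end{cases}
\]
This function is nonnegative, and it is increasing because
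$y(\frac{15}8)>2.9-1.12>\frac98$.

\begin{lemma}\label{lem:narrow}
If $B$ is narrow, then $Y(B)\le\Delta\,y(\zeta)$.
\end{lemma}

\begin{proof}
We use induction on $m$. By Lemma~\ref{lem:flat} we may assume
$\zeta\ge\frac{15}8$. We have $P+Q\le2\alpha Q$ and
$PQ/M\le\Delta/\zeta$. So \eqref{eq:Ta} and (N3) give
\[
  T(B)\ \le\ \Delta\Bigl(\frac\beta2+\frac{\alpha\beta}\zeta\Bigr)
  \ \le\ \Delta\Bigl(\frac78+\frac{2.1}\zeta\Bigr).
\]
By induction and Lemma~\ref{lem:zeta},
$Y(B_L)+Y(B_R)\le\Delta\,y(\zeta/2)$. It remains to check
\[
  y(\zeta/2)+\frac78+\frac{2.1}\zeta\ \le\ y(\zeta).
\]
For $\zeta\ge\frac{15}4$ this is an equality. For
$\frac{15}8\le\zeta<\frac{15}4$ it says that
\begin{equation}\label{eq:convexcheck}
  0.3\,\zeta+\frac78+\frac{4.2}\zeta-\frac78\lgg\zeta\ \le\ 2.9 .
\end{equation}
The left side is convex, and by (N6) the inequality holds at both ends.
\end{proof}

\section{The Bound for All Blocks}\label{sec:wide}

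\subsection{Statement}

Define the increasing concave function
\[
  \kappa(\nu)\ :=\ \frac78\lgg\nu+1.8-\frac5\nu .
\]

\begin{proposition}\label{prop:block}
Every block with $\nu\ge4$ satisfies $Y(B)\le\Delta\,\kappa(\nu)$.
\end{proposition}

\subsection{A scalar inequality}

\begin{lemma}\label{lem:scalar}
Let $0\le s\le\frac1{10}$, and put
\[
  \theta:=\tfrac14+1.04s,\quad b:=1.263+12.37s,\quad D:=\tfrac78+5s .
\]
If $0<r\le1$ and $0\le Q\le\min(r,1/\sqrt2)$, then
\begin{equation}\label{eq:scalar}
  \theta r+b\,(r-Q)\ln\frac1r\ \le\ D\,(1-Q).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are affine in $s$. So it suffices to treat
$(\theta,b,D)=(0.25,1.263,0.875)$ and $(0.354,2.5,1.375)$. Both sides are
also affine in $Q$, which leaves three cases.

If $Q=0$, the left side is at most $\theta+b/e<D$ by (N9). If
$Q=r\le1/\sqrt2$, it is at most $\theta<D(1-1/\sqrt2)$ by (N10). If
$Q=1/\sqrt2\le r$, then $\ln(1/r)\le1/r-1$ bounds it by
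\begin{align*}
  &b(1+Q)-(b-\theta)r-\frac{bQ}r\\
  &\qquad\le\ E:=b(1+Q)-2\sqrt{b(b-\theta)Q},
\end{align*}
and $E<D(1-Q)$ by (N11).
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
We use induction on $m$, and rescale so that $P=1$ and $M=\nu+1$.

\emph{Case 1: $B$ is narrow.} If $B$ is flat, then
$y(\zeta)<\frac98<\kappa(4)$. Otherwise
$\frac{15}8\le\zeta\le(\sqrt2-1)\nu$, and
$y(\zeta)\le y((\sqrt2-1)\nu)\le\kappa(\nu)$ by (N7). In both cases
Lemma~\ref{lem:narrow} gives the claim.

\emph{Case 2: $B$ is wide and $4\le\nu\le10$.} Here $m\ge5$ and
$(2+\sqrt2)\Delta>1$. By \eqref{eq:crudeB},
\begin{align*}
  Y(B)&\le1.145\,\Delta+(0.0874\,\nu-0.0576)\\
  &\le\Delta\bigl[1.145+(2+\sqrt2)(0.0874\,\nu-0.0576)\bigr]\\
  &\le\Delta\,(0.95+0.3\,\nu).
\end{align*}
The concave function $\kappa(\nu)$ exceeds $0.95+0.3\nu$ at $\nu=4$ and
at $\nu=10$ by (N8), and hence between these points.

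\emph{Case 3: $B$ is wide and $\nu>10$.} Put $s:=1/\nu$ and
$r:=p_{k+1}$, and take $\theta,b,D$ from Lemma~\ref{lem:scalar}. Since
$|u|\le1$, each child has mass at least $\nu/2>5$. So $\nu_L,\nu_R>4$,
and the induction hypothesis applies to both children. By
Lemma~\ref{lem:split}(i),
\[
  \nu_L\le\frac\nu2,\qquad
  \nu_R\le\frac{\nu+1-r}{2r}=\xi\,\frac\nu2,
\]
where $\xi:=(1+s(1-r))/r\ge1$. We have
$1-1/\xi\le\ln\xi\le(1+s)\ln(1/r)$ and $7/(8\ln2)<1.263$. Hence
\begin{align*}
  \kappa(\nu_R)-\kappa(\nu/2)&\le\tfrac78\lgg\xi+10s\,(1-1/\xi)\\
  &\le(1.263+10s)(1+s)\ln\frac1r\ \le\ b\ln\frac1r .
\end{align*}
By \eqref{eq:Tb} and $|u|\le p_k\le1$ we have $T(B)\le\theta p_k$. The
children have $\Delta_L=1-p_k$ and $\Delta_R=r-Q$. So
\begin{align*}
  Y(B)&\le\theta p_k+(1-p_k+r-Q)\,\kappa(\nu/2)+b(r-Q)\ln\frac1r\\
  &\overset{(a)}\le\Delta\,\kappa(\nu/2)+\theta r+b(r-Q)\ln\frac1r\\
  &\overset{(b)}\le\Delta\bigl(\kappa(\nu/2)+D\bigr)\ =\ \Delta\,\kappa(\nu).
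\end{align*}
Step (a) uses $p_k\ge r$ and $\theta<1<\kappa(\nu/2)$. Step (b) is
Lemma~\ref{lem:scalar}, which applies because $Q<1/\sqrt2$.
\end{proof}

\subsection{Proof of \eqref{eq:key} and \eqref{eq:small}}

Let $t:=P/M\le\frac34$. Suppose first that $t\le\frac1{64}$, that is,
$\nu\ge63$. The derivative of $\kappa(\nu)-\lgg(\nu+1)$ is
\[
  \frac5{\nu^2}-\frac{\nu-7}{8\nu(\nu+1)\ln2}
  \ \le\ \frac1\nu\Bigl(\frac5{63}-\frac7{64}\Bigr)\ <\ 0 .
\]
So $\kappa(\nu)<\lgg(\nu+1)+0.96$ by (N12). Now \eqref{eq:key} follows
from Proposition~\ref{prop:block} and $\Delta\le P$.

For $\frac1{64}\le t\le\frac34$, by \eqref{eq:crudeA} it suffices to show
$t(\lgg(1/t)-0.04)\ge0.0874$. The left side is concave, and by (N13) the
inequality holds at both ends. This proves \eqref{eq:key}.

For $p_1\le\frac34$, the bound \eqref{eq:small} follows from
\eqref{eq:key} and Lemma~\ref{lem:opt}. On $[\frac12,1]$ the concave
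function $p_1\lgg(2/p_1)$ is at least $1$, while $\Gamma\le R<1$. So
\eqref{eq:small} holds for every source. \qed

\section{The Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

We prove $\Gamma(\bp)<\gamma$ by induction on $n$. For $n=2$ the loss is
$0$. Let $n\ge3$. If $p_1\le0.39$, then Lemma~\ref{lem:known}(ii) gives
$\Gamma\le R<0.5202<\gamma$. So assume $p_1>0.39$, and fix an optimal
code with lengths $\ell_i^*$.

\medskip\noindent\textit{Case $\ell_1^*\ge2$.}
The difference $\LH-\Ent$ is the divergence of $\bp$ from the
distribution $(2^{-\ell_i^*})$. By Pinsker's inequality it is at least
$2(p_1-\frac14)^2$. So
\[
  \Gamma\ <\ p_1+c_0-2\bigl(p_1-\tfrac14\bigr)^2\ \le\ c_0+\tfrac38\ <\ \gamma .
\]

In the remaining cases $\ell_1^*=1$, and therefore
\begin{equation}\label{eq:Hone}
  \LH\ =\ 1+C^*(\{2,\dots,n\}).
\end{equation}

\medskip\noindent\textit{Case $\ell_1^*=1$ and $\ell_1=1$.}
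Here $\LF=1+C(\{2,\dots,n\})$. So $\Gamma(\bp)$ is $1-p_1$ times the loss
of a source with $n-1$ symbols, and the induction hypothesis applies.

\medskip\noindent\textit{Case $\ell_1^*=1$ and $\ell_1\ge2$.}
The root is cut after a position $k\ge2$. Let $A:=\{2,\dots,k\}$ have
mass $x$, let $B:=\{k+1,\dots,n\}$ have mass $M$, and put $r:=p_k$.
Lemma~\ref{lem:split}(i) at the root gives
\begin{equation}\label{eq:rootbal}
  p_1+x-M\ =\ 1-2M\ \le\ r\ \le\ x .
\end{equation}
Hence
\begin{equation}\label{eq:Mx}
  M\ \ge\ p_1\ >\ 0.39,\qquad x\ \le\ 1-2p_1\ <\ 0.22 .
\end{equation}
Symbol $1$ has more than half of the mass of the left child, so that
child splits into $\{1\}$ and $A$. This gives
\begin{equation}\label{eq:Ftwo}
  \LF\ =\ 1+(1-M)+C(A)+C(B).
\end{equation}

Apply \eqref{eq:opt} to the block $A\cup B$ with $t=M$, and use
Lemma~\ref{lem:G}(iv) for the symbols of $A$. Since
$\sqrt2+0.0428>1.457$,
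\begin{align*}
  C^*(A\cup B)\ \ge\ {}&\Phi(B)-\delta M+\Phi_{\lgg}(A)\\
  &+x\Bigl(\lgg\frac Mx+1.457\Bigr).
\end{align*}
With \eqref{eq:Hone} and \eqref{eq:Ftwo} we obtain
\begin{equation}\label{eq:master}
\begin{aligned}
  \Gamma\ \le\ {}&1-(1-\delta)M+Y(B)+R_A\\
  &-x\Bigl(\lgg\frac Mx+1.457\Bigr).
\end{aligned}
\end{equation}
By \eqref{eq:rootbal},
\[
  1-(1-\delta)M\ =\ \gamma+\frac{1-\delta}2(1-2M)\ \le\ \gamma+0.48\,r .
\]
The largest symbol of $B$ is $p_{k+1}\le r\le x<0.57M$. The function
$t\mapsto t(\lgg(M/t)+0.96)$ increases for $t\le2^{0.96}M/e$, and
$2^{0.96}/e>0.7$. So \eqref{eq:key} gives $Y(B)\le r(\lgg(M/r)+0.96)$.
Writing $\varphi(t):=t(\lgg(M/t)+1.44)$, we turn \eqref{eq:master} into
\begin{equation}\label{eq:final}
  \Gamma\ \le\ \gamma-0.017\,x+R_A-\bigl(\varphi(x)-\varphi(r)\bigr).
\end{equation}

It remains to show $R_A\le\varphi(x)-\varphi(r)$. If $k=2$, then $r=x$
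and both sides are $0$. If $k\ge3$, then $r\le x/2$, and $R_A\le x-r$ by
Lemma~\ref{lem:known}(i). Since $\varphi$ is concave and $M/x>\frac32$,
\[
  \frac{\varphi(x)-\varphi(r)}{x-r}\ \ge\ \frac{\varphi(x)-\varphi(x/2)}{x/2}
  \ =\ \lgg\frac Mx+0.44\ >\ 1 .
\]
So $\Gamma\le\gamma-0.017x<\gamma$, which completes the induction. \qed

\section{The Asymptotic Formula}\label{sec:formula}

\subsection{Proof of Theorem~\ref{thm:formula}}

Apply Lemma~\ref{lem:rec} with $f=F$ from the root downward, and stop at
flat blocks. This writes $\LF-\sum_ip_iF(1/p_i)$ as a sum of terms
$T_F(B)$ with $B$ not flat and terms $Y_F(B)$ with $B$ flat. Single
symbols contribute $0$. We show that every other term is
$O(\sqrt{M\Delta})$.

Let $B$ not be flat. If $|u|\le M/2$, then $xF'(x)\le2$ gives
$T_F(B)=O(|u|)=O(P)$. If $|u|>M/2$, then $M<2P$, and \eqref{eq:Flog}
gives $T_F(B)=T_{\lgg}(B)+O(M)=O(P)$. Moreover $P^2=O(M\Delta)$. For a
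wide block this follows from $P=O(\Delta)$, and for a narrow block from
$\zeta\ge\frac{15}8$.

Let $B$ be flat with $m\ge2$. By \eqref{eq:twodepth} and
Lemma~\ref{lem:corr}, $C(B)=MF(m)+O(m\Delta)$. Since
$M/p_i=m\mu/p_i$, we have $|F(M/p_i)-F(m)|\le2\Delta/Q$. So
$Y_F(B)=O(m\Delta)$. Finally $m\Delta\le2\zeta P<4P$, and hence
$(m\Delta)^2\le4mP\Delta\le6M\Delta$.

The internal nodes at depth $d$ are disjoint blocks, so their masses sum
to at most $1$. By the ordering, their values of $\Delta$ sum to at most
the largest probability that occurs in them. This is at most
$\min(p_1,(2/3)^d)$ by Lemma~\ref{lem:split}(iii). By the Cauchy--Schwarz
inequality, the sum of $\sqrt{M\Delta}$ over all internal nodes is at
most
\[
  \sum_{d\ge0}\sqrt{\min\bigl(p_1,(2/3)^d\bigr)}
  \ =\ O\Bigl(\sqrt{p_1}\,\lgg\frac2{p_1}\Bigr).
\]
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:red}}

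Let $g(z):=F(2^z)-z$. This function is continuous, has period $1$, and
has range $[0,\sigma]$. Theorem~\ref{thm:formula} says that, as
$p_1\to0$,
\begin{equation}\label{eq:Rformula}
  R(\bp)\ =\ \sum_ip_i\,g(-\lgg p_i)+o(1).
\end{equation}

(a) The upper bound follows from $g\le\sigma$. For the lower bound take
the source with $p_1=t$ and $N$ further symbols of probability $(1-t)/N$.
The numbers $\lgg N$ are dense modulo $1$. So arbitrarily large $N$ make
$g(\lgg\frac N{1-t})$ as close to $\sigma$ as we wish.

(b) Let $p_1=t\in(0.39,\frac12)$. If $\ell_1=1$, then
Lemmas~\ref{lem:rec} and~\ref{lem:known}(i) give $R\le2-t-h(t)$, which
tends to $\frac12$. If $\ell_1\ge2$, the top of the tree is as in
\eqref{eq:rootbal}--\eqref{eq:Ftwo}. As $t\uparrow\frac12$ we have
$x\to0$, $M\to\frac12$ and $0\le R_A\le x$. So, uniformly in the source,
\begin{align*}
  R&=1-h(M)+(1-M)\Bigl(1-h\Bigl(\frac x{1-M}\Bigr)\Bigr)+R_A+R_B\\
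  &=\tfrac12+R_B+o(1).
\end{align*}
The symbols of $B$ are at most $x$, so $R_B\le\sigma/2+o(1)$ by
\eqref{eq:Rformula}. For the sources of (a) with fixed $t$ and large $N$,
we have $\ell_1\ge2$, and $B$ consists of $m=\frac N{2(1-t)}+O(1)$ equal
symbols. Then $R_B=Mg(\lgg m)$, which comes arbitrarily close to
$\sigma/2$.

(c) Let $Z$ take the value $-\lgg p_i$ with probability $p_i$. By the
hypothesis, $|\mathbb E\,e^{2\pi\mathrm ikZ}|<1$ for every integer
$k\ne0$. So the sum of $N$ independent copies of $Z$ converges modulo $1$
to the uniform distribution. By \eqref{eq:Rformula} for the product
source, the redundancy tends to
$\int_0^1(2-2^{1-z}-z)\,dz=\frac32-\lgg e$. \qed

\section{Lower Bounds and Discussion}\label{sec:disc}

\subsection{Sources with loss close to $\gamma$}

Let $N:=2^j$ and $a:=\lfloor(3-2\sqrt2)N\rfloor$. Let $\bq$ consist of
$N-a$ equal symbols of total mass $\frac12$, followed by $N+a$ equal
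symbols of total mass $\frac12$. The first cut separates the two groups.
As $j\to\infty$ we have $1-a/N\to1/\alpha$ and $1+a/N\to\sqrt2/\alpha$.
So
\begin{align*}
  \LF(\bq)&=1+\tfrac12F(N-a)+\tfrac12F(N+a)\\
  &=j+1+\tfrac12(1-\alpha)+\tfrac12(2-\beta)+o(1)\\
  &=j+1+\delta+o(1).
\end{align*}
On the other hand, $\bq$ has $2^{j+1}$ symbols, so it has a code of
constant length $j+1$.

Now put $x:=q_1/2=O(2^{-j})$ and
\[
  \bp\ :=\ \Bigl(\frac12-x,\ x,\ \frac{q_1}2,\ \dots,\ \frac{q_{2N}}2\Bigr).
\]
This vector is sorted for large $j$, and the cut after its second symbol
is exactly balanced. Hence
\[
  \LF(\bp)\ =\ \frac32+\frac{\LF(\bq)}2\ =\ \frac{j+3}2+\gamma+o(1).
\]
For comparison, give length $1$ to the first symbol, length $j+3$ to the
second and the last symbol, and length $j+2$ to all others. These lengths
satisfy Kraft's equality, so $\LH(\bp)\le\frac{j+3}2+O(j2^{-j})$.
Therefore $\Gamma(\bp)\ge\gamma-o(1)$. Together with
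Section~\ref{sec:upper}, this proves Theorem~\ref{thm:main}. \qed

\subsection{The lower bound in Theorem~\ref{thm:small}}

We let small imbalances accumulate along one path of the tree. Let $J$ be
large, $N:=2^J$ and $\varepsilon:=N^{-6}$. Call the leaves $v=1,\dots,N$
of the complete binary tree of depth $J$ \emph{cells}. The first
$\lfloor N/3\rfloor$ cells have type I, the next $N/2$ have type II, and
the rest have type III. For a node, let $\chi$ be the fraction of its
cells that have type II.

\emph{Masses.} Give mass $1$ to the root. Divide the mass of each node
into two parts that differ by $\varepsilon/2$, and give the larger part
to a child with the larger $\chi$. By induction on the depth, the cell
masses satisfy $|M_v-1/N|\le\varepsilon/2$. Each division raises the sum
of mass times $\chi$ by $\frac\varepsilon4|\chi_L-\chi_R|$. Identify the
nodes with the dyadic subintervals of $[0,1]$. For $1\le d\le J-4$,
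consider the node of depth $d$ that contains $\frac13$. It has no cell of
type III. The point $\frac13$ has relative position $\frac13$ or
$\frac23$ in it, so the boundary between types I and II has a relative
position $z\in[\frac14,\frac34]$. Thus
$|\chi_L-\chi_R|=2\min(z,1-z)\ge\frac12$ at this node, and
\begin{equation}\label{eq:bias}
  \sum_vM_v\chi_v\ \ge\ \frac12+\frac{(J-4)\,\varepsilon}8 .
\end{equation}

\emph{Symbols.} Let $(c_v,h_v)$ be $(1/\alpha,6J)$, $(\sqrt2/\alpha,6J)$
or $(2/\alpha,6J+1)$ for types I, II or III. Divide cell $v$ into
\[
  n_v\ :=\ \lfloor c_vN^5\rfloor-3(N-v)
\]
equal symbols. We compare the Fano code with the code that gives length
$h_v$ to these symbols. Put $K_v:=Nn_v2^{-h_v}$ and
$K_v^0:=(\alpha+\chi_v/2)/\alpha^2$. So $K_v^0$ is $\sqrt2/\alpha$ for
type II and $1/\alpha$ otherwise. The numbers $K_v^0$ have average $1$,
and $0\le K_v^0-K_v=O(N^{-4})$. Hence the Kraft sum $\frac1N\sum_vK_v$ is
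at most $1$, and its deficit is a multiple of $\varepsilon/2$ of size
$O(N^{-4})$. Increase $n_N$ by $O(N^2)$ so that the Kraft sum is exactly
$1$. After this change, $K_v=K_v^0+O(N^{-3})$ for all $v$.

The source is sorted, since
\[
  \frac{n_{v+1}}{n_v}\ \ge\ 1+\frac3{2N^5}
  \ \ge\ \frac{1+N^{-5}/2}{1-N^{-5}/2}\ \ge\ \frac{M_{v+1}}{M_v}.
\]
The symbols of cell $v$ have probability $(1+o(1))\varepsilon/c_v$, which
lies in $(\varepsilon/2,2\varepsilon)$. Each prescribed division has
imbalance $\varepsilon/2$, which is less than every probability. So it is
the unique best cut, and the first $J$ levels of the Fano tree are the
prescribed ones.

\emph{The loss.} The average Fano length in cell $v$ is
$J+F(n_v)=h_v+F(K_v)$. The line $\alpha^2x-\sqrt2$ is tangent to $F$ at
$K_v^0$, so $F(K_v)=\alpha^2K_v-\sqrt2+O(\varepsilon)$. Therefore
\begin{align*}
  \Gamma\ &\ge\ \sum_vM_vF(K_v)\\
  &=\ \delta+\alpha^2\sum_v\Bigl(M_v-\frac1N\Bigr)K_v+O(\varepsilon)\\
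  &=\ \delta+\frac12\Bigl(\sum_vM_v\chi_v-\frac12\Bigr)+O(\varepsilon),
\end{align*}
where the last step replaces $K_v$ by $K_v^0$. By \eqref{eq:bias},
$\Gamma\ge\delta+J\varepsilon/16-O(\varepsilon)$. Given a small $t$,
choose the least $J$ with $2\varepsilon\le t$. Then $p_1\le t$,
$\varepsilon>t/128$ and $6J>\lgg(1/t)$. This completes the proof of
Theorem~\ref{thm:small}. \qed

\subsection{Comparison with Gallager's bound}

As $p_1\to0$, the worst-case redundancy of Fano codes has the same limit
$\sigma$ as that of Huffman codes (Corollary~\ref{cor:red}(a)). On a
single source, however, the two codes can stay $\delta$ bits apart. Also,
Gallager's bound approaches its limit linearly in $p_1$, whereas
Theorem~\ref{thm:small} shows that no bound of the form $\delta+cp_1$
holds for the loss.

\subsection{Open questions}

\begin{enumerate}
\item[\textup{(a)}] What is the supremum of the ratio $\LF/\LH$? It is at
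least $249/223\approx1.1166$. To see this, take probabilities
proportional to one weight $31-\varepsilon$ and $32$ weights $1$, and let
$\varepsilon\downarrow0$.
\item[\textup{(b)}] What is the best coefficient of $p_1\lgg(1/p_1)$ in
\eqref{eq:small} as $p_1\to0$? It is positive, and it is at most
$\frac78$ by Proposition~\ref{prop:block}.
\item[\textup{(c)}] What is the largest loss of $D$-ary Fano codes for
$D\ge3$?
\end{enumerate}

\appendix[Numerical Inequalities]

Table~\ref{tab:num} collects the comparisons (N1) to (N13). Each is a
direct evaluation of an explicit constant. In (N9) to (N11) the two
entries refer to the triples $(\theta,b,D)=(0.25,1.263,0.875)$ and
$(0.354,2.5,1.375)$, and $E$ is evaluated at $Q=1/\sqrt2$.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.25}
\caption{Numerical inequalities. Values are rounded.}
\label{tab:num}
\centering
\begin{tabular}{@{}lll@{}}
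\toprule
label & inequality & value of the left side\\
\midrule
(N1) & $\lgg e-\sqrt2-\lgg\bigl((\lgg e)/\alpha^2\bigr)>0.0428$ & $0.042822$\\
(N2) & $c_0<0.1302$;\quad $\lambda>1.145$ & $0.13012$;\quad $1.14525$\\
(N3) & $\beta/4+\alpha/2<1.04$;\quad $\beta/2<7/8$;\quad $\alpha\beta<2.1$ & $1.03033$;\quad $0.85355$;\quad $2.06066$\\
(N4) & $(\sqrt2-1)^2/\sqrt2<1/8$ & $0.12132$\\
(N5) & $(1+2^{-1/4})^2>10/3$ & $3.38890$\\
(N6) & \eqref{eq:convexcheck} at $\zeta=15/8$ and at $\zeta=15/4$ & $2.88397$;\quad $1.45147$\\
(N7) & $2.9+\frac78\lgg(\sqrt2-1)<1.8$;\quad $2.1/(\sqrt2-1)>5$ & $1.78739$;\quad $5.06985$\\
(N8) & $\kappa(4)>2.15$;\quad $\kappa(10)>3.95$ & $2.3$;\quad $4.20669$\\
(N9) & $\theta+b/e<D$ & $0.71463$;\quad $1.27370$\\
(N10) & $D(1-1/\sqrt2)>\theta$ & $0.25628$;\quad $0.40273$\\
(N11) & $E<D(1-1/\sqrt2)$ & $0.25378$;\quad $0.37232$\\
(N12) & $\kappa(63)-6<0.96$ & $0.95075$\\
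(N13) & $t(\lgg(1/t)-0.04)>0.0874$ at $t=1/64$ and at $t=3/4$ & $0.093125$;\quad $0.28128$\\
\bottomrule
\end{tabular}
\end{table*}

\end{document}
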